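\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{On Optimal Convergence Rates for the 3D Lagrangian Navier-Stokes $\alpha$ Model with Slip Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the rate at which the 3-dimensional Lagrangian Navier-Stokes $\alpha$ model approaches a strong solution of the Navier-Stokes system on a smooth bounded domain with vorticity-slip or Navier-slip conditions. For data of Sobolev regularity $s\ge\frac12$, the error in $L^\infty H^r\cap L^2H^{r+1}$, $0\le r<\frac52$, is of order $\alpha^\rho$ whenever $\rho=\min\{1,s-\frac r2-\frac14\}\ge0$, and it is of order $\alpha$ at positive times. These rates are optimal on every domain. We also allow the velocity and the filter to satisfy different slip conditions. In that case we prove existence for large data and small $\alpha$, convergence to a weak solution, and the optimal rates, which are now limited by a boundary layer.
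\end{abstract}

\section{Introduction}

The Lagrangian Navier-Stokes $\alpha$ model (LNS-$\alpha$) couples a velocity $v$ to a filtered velocity $u=T_\alpha v$ through
\begin{align}
&\partial_tv-\Delta v+(\nabla\times v)\times u+\nabla p=0,\qquad \nabla\cdot v=0,\label{e1}\\
&u-\alpha\Delta u+\nabla\tilde p=v,\qquad\nabla\cdot u=0.\label{e2}
\end{align}
For $\alpha=0$ it reduces to the Navier-Stokes equations (NS). Here $\alpha$ is the square of the filter width, and all rates quoted below are converted to this normalization.

The inviscid model goes back to \cite{HMR}. Global well-posedness was proved in \cite{FHT} for periodic flows, together with subsequential convergence to a weak solution of the NS, and in \cite{MS} for no-slip conditions. In the periodic case, the rate $\alpha^{1/2}$ in $L^1L^2$ was obtained in \cite{CGKTW} for small 3D data, and the rate $(\alpha|\log\alpha|)^{1/2}$ in $L^\infty L^2$ was obtained in \cite{CT} in 2D. For sufficiently regular NS solutions, Dunca \cite{D} proved the rate $\alpha^{1/2}$ in the energy norm, and $\alpha^{3/4}$ for the filtered error. We refer to \cite{GR} for 2D no-slip flows, to \cite{AK} for the Leray-$\alpha$ model with Navier conditions, and to \cite{SW} for rates in the inviscid Leray-$\alpha$ model.

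We consider (\ref{e1}), (\ref{e2}) in a smooth bounded domain $\Omega\subset\mathbb R^3$, with $v(0)=v_0$ and
\begin{align}
&v\cdot n=0,\quad n\times(\nabla\times v)=Kv\quad\text{on }\pO,\label{e3}\\
&u\cdot n=0,\quad n\times(\nabla\times u)=\tilde Ku\quad\text{on }\pO.\label{e4}
\end{align}
Each of $K,\tilde K$ is either $\beta I$, which gives the vorticity-slip condition (VSB), or $\gamma I-2S(n)$, which gives the Navier-slip condition (NSB). Here $\beta,\gamma\ge0$ are smooth functions, and $S(n)$ is the tangential gradient of the outer normal, a symmetric map of each tangent plane. We set
\[J=K-\tilde K.\]

The closest earlier work is that of Xiao and Xin \cite{XX}, who introduced this problem and treated the case $J=0$. Let $v^\alpha$ and $v^0$ be the solutions of the model and of the NS, and let $\|\cdot\|_{X^r}$ denote the norm of $L^\infty H^r\cap L^2H^{r+1}$. For $H^1$ data and a strong solution $v^0$, Theorem 6.3 of \cite{XX} gives
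\begin{equation}\label{old}
\|v^\alpha-v^0\|_{X^0}+\|u^\alpha-v^0\|_{X^0}\le c\alpha^{1/2},\qquad\|v^\alpha-v^0\|_{X^1}\le c\alpha^{1/4}.
\end{equation}
Two questions are left open there. Remark 6.6 of \cite{XX} asks whether $u^\alpha$ obeys the second estimate. Remark 7.3 points out that for $J\neq0$ the energy identity fails, so that neither global existence nor the limit $\alpha\to0$ is covered. As far as we know, no matching lower bounds for the error of this model have been proved in any setting.

Our main result is the following. Let $J=0$, and let $v_0$ have $s\ge\frac12$ derivatives in the scale of the Stokes operator. If $0\le r<\frac52$ and
\[\rho=\min\{1,\ s-\tfrac r2-\tfrac14\}\ge0,\]
then on any interval $[0,T]$ where the NS has a strong solution,
\begin{equation}\label{new}
\|v^\alpha-v^0\|_{X^r(t,T)}\le c\,\alpha\,(t+\alpha)^{\rho-1},\qquad 0\le t\le\min\{1,T/2\}.
\end{equation}
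This bound is optimal in both $\alpha$ and $t$. Under the hypotheses of (\ref{old}), the exponent for $v^\alpha$ in $X^0$ is thus $\frac34$, while the exponent $\frac14$ in $X^1$ cannot be raised. The full order $\alpha$ holds in $X^0$ exactly from $s=\frac54$ on, and in $X^1$ from $s=\frac74$ on. At positive times it holds even for data in the critical space $H^{1/2}$.

We also answer the first question, in the negative, and we identify the data for which $u^\alpha$ does obey the estimate. As for the second, we show that the model with $J\ne0$ is well-posed on $[0,T]$ for every $L^2$ datum once $\alpha$ is small, and that it converges to the NS. The rate on $[0,T]$ remains $\alpha^\rho$ if $s<\frac32$ or $r<\frac12$. Otherwise it is exactly $\alpha^{5/4-r/2}$, with an extra factor $|\log\alpha|^{1/2}$ at $r=\frac12$.

Some of our tools are classical. The critical spaces and time weights come from Fujita and Kato \cite{FK}, the stability argument is of the kind used in \cite{GIP}, and the boundary test fields are Kato's correctors \cite{K}. Deriving lower bounds from the second Picard iterate is a device familiar from ill-posedness proofs such as \cite{BT}.

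The paper is arranged as follows. Section 2 compares the two Stokes operators and their resolvents. Section 3 contains the estimates of the nonlinearity. In Section 4 we prove the energy inequality and well-posedness for general $J$ (Theorem \ref{t:wp}). Section 5 treats the limit $\alpha\to0$, and the rates are given in Theorem \ref{t:main}. Their optimality is proved in Section 6 (Theorems \ref{t:opt} and \ref{t:layer}). Section 7 contains some remarks, including what remains open.

\section{The Stokes operators and the filter}

We write $\|\cdot\|_\sigma$, $\|\cdot\|$ and $|\cdot|_\partial$ for the norms of $H^\sigma(\Omega)$, $L^2(\Omega)$ and $L^2(\pO)$. Throughout, $0\le\alpha\le\frac12$, and $c$ is independent of $\alpha$. We use the following standard estimates (see \cite{LM} and \cite[Chapter 2]{BCD}; the first two pass from $\mathbb R^3$ to $\Omega$ by extension):
\begin{align}
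\|\phi\psi\|_{\sigma_1+\sigma_2-3/2}&\le c\|\phi\|_{\sigma_1}\|\psi\|_{\sigma_2},&&\sigma_1,\sigma_2<\tfrac32\le\sigma_1+\sigma_2,\label{prod}\\
\|\phi\psi\|_\sigma&\le c\|\phi\|_1^{1/2}\|\phi\|_2^{1/2}\|\psi\|_\sigma,&&0\le\sigma<\tfrac32,\label{mult}\\
|(\partial_i\phi,\psi)|&\le c\|\phi\|_{1-\sigma}\|\psi\|_\sigma,&&0\le\sigma<\tfrac12,\label{dual}\\
|\phi|_\partial\le c\|\phi\|^{1/2}\|\phi\|_1^{1/2},\quad|\phi|_\partial&\le c\|\phi\|_\sigma,&&\sigma>\tfrac12.\label{trace}
\end{align}

\subsection{The scale of the Stokes operator}

Let $H$ be the space of divergence free $L^2$ fields tangent to $\pO$, and let $V=H\cap H^1$. The orthogonal projection $P$ onto $H$ is bounded on $H^\sigma$ for every $\sigma\ge0$. On $V$ define
\[a(f,h)=(\nabla\times f,\nabla\times h)+\int_{\pO}Kf\cdot h.\]
By Theorems 3.5 and 3.12 and Lemma 3.11 of \cite{XX}, the form $a$ is nonnegative and $\|f\|^2+a(f,f)$ is equivalent to $\|f\|_1^2$. The associated self-adjoint operator is $L=-P\Delta$. Its domain consists of the fields in $H\cap H^2$ which satisfy (\ref{e3}), and it has eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots\to\infty$. We define $\tilde a$ and $\tilde L$ from $\tilde K$ in the same way.

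For $\sigma\in\mathbb R$, let $V^\sigma$ be the Hilbert scale of $L$, with norm
\[|f|_\sigma=\|(I+L)^{\sigma/2}f\|.\]
Thus $V^0=H$, $V^1=V$, and $V^{-\sigma}$ is the dual of $V^\sigma$.

\begin{lem}\label{l:scale}
One has $V^\sigma\subset H^\sigma$ for $0\le\sigma\le4$, and $V^\sigma=H\cap H^\sigma$ with equivalent norms for $0\le\sigma<\frac32$. In particular, the scales of $L$ and $\tilde L$ coincide for $|\sigma|<\frac32$.
\end{lem}

\pf The inclusion is known for $\sigma=0,1,2$. Let $k=1$ or $2$, and assume it for the integers up to $k+1$. Let $f\in V^{k+2}$ and $\omega=\nabla\times f$. Then $\nabla\times\omega=Lf+\nabla\pi$, where $\pi$ is harmonic and
\[\partial_n\pi=-{\rm div}_{\pO}(n\times\omega)=-{\rm div}_{\pO}(Kf)\in H^{k-1/2}(\pO).\]
Hence $\nabla\times\omega\in H^k$. Recall that a field whose curl and divergence are in $H^m$, and whose tangential or normal trace is in $H^{m+1/2}$, belongs to $H^{m+1}$ \cite{ABDG}. Since $n\times\omega=Kf\in H^{k+1/2}(\pO)$, we get $\omega\in H^{k+1}$ and then $f\in H^{k+2}$. Interpolation gives the first claim.

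For $\sigma\le1$ the second claim follows by interpolation, since $P$ is a bounded projection in both $L^2$ and $H^1$. If $1<\sigma<\frac32$ and $f\in H\cap H^\sigma$, then (\ref{dual}) and (\ref{trace}) give $|a(f,h)|\le c\|f\|_\sigma|h|_{2-\sigma}$. So $Lf\in V^{\sigma-2}$, that is, $f\in V^\sigma$.\eop

\subsection{The filter}

The filter defined by (\ref{e2}), (\ref{e4}) is $T_\alpha=(I+\alpha\tilde L)^{-1}$. We compare it with the resolvent of $L$, and set
\[R_\alpha=(I+\alpha L)^{-1},\qquad D_\alpha=T_\alpha-R_\alpha.\]
By the spectral theorem, $R_\alpha\to I$ strongly in each $V^\sigma$, and
\begin{equation}\label{res}
|R_\alpha f|_\sigma\le|f|_\sigma,\qquad|(I-R_\alpha)f|_{\sigma-2\theta}\le\alpha^\theta|f|_\sigma,\quad0\le\theta\le1.
\end{equation}
By Lemma \ref{l:scale}, the same holds for $T_\alpha$, up to constants, as long as the indices involved lie in $(-\frac32,\frac32)$. Put
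\begin{equation}\label{delta}
\delta_r(\alpha)=\begin{cases}\alpha,&0\le r<\frac12,\\ \alpha|\log\alpha|^{1/2},&r=\frac12,\\ \alpha^{5/4-r/2},&\frac12<r<\frac52.\end{cases}
\end{equation}

\begin{lem}\label{l:D}
For $f,h\in H$ and $\alpha>0$,
\begin{equation}\label{Did}
(D_\alpha f,h)=\alpha\int_{\pO}JT_\alpha f\cdot R_\alpha h=\alpha\int_{\pO}JR_\alpha f\cdot T_\alpha h.
\end{equation}
Moreover, for $0\le r<\frac52$,
\begin{equation}\label{Dest}
|D_\alpha f|_{r-1}\le c\,\delta_r(\alpha)|R_\alpha f|_\partial\le c\,\delta_r(\alpha)|f|_{3/4}.
\end{equation}
\end{lem}

\pf Subtract $(f,R_\alpha h)=(T_\alpha f,R_\alpha h)+\alpha\tilde a(T_\alpha f,R_\alpha h)$ from $(T_\alpha f,h)=(T_\alpha f,R_\alpha h)+\alpha a(T_\alpha f,R_\alpha h)$. This gives the first identity. The second follows because $D_\alpha$ and $J$ are symmetric.

Write $h=\sum_{j\ge0}h_j$, where $h_j$ is the spectral part of $h$ on which $4^j\le I+\tilde L<4^{j+1}$. By (\ref{trace}) and Lemma \ref{l:scale},
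\[|T_\alpha h|_\partial\le c\sum_j\frac{2^{j/2}\|h_j\|}{1+\alpha4^j}\le c\Big(\sum_j\frac{2^{j(2r-1)}}{(1+\alpha4^j)^2}\Big)^{1/2}|h|_{1-r}\le c\,\frac{\delta_r(\alpha)}{\alpha}|h|_{1-r}.\]
Now (\ref{Dest}) follows from (\ref{Did}) by duality.\eop

\section{Functional setting and the nonlinearity}

Set $B(f,g)=P((\nabla\times f)\times g)$ and $b(f,g,h)=(B(f,g),h)=-b(f,h,g)$. Then (\ref{e1})--(\ref{e4}) becomes
\begin{equation}\label{eq}
v'+Lv+B(v,T_\alpha v)=0,\qquad v(0)=v_0,
\end{equation}
and $\alpha=0$ gives the NS. If $g,h$ are tangent to $\pO$, then $g\times h$ is normal to it. Integration by parts therefore gives
\begin{equation}\label{ibp}
b(f,g,h)=(f,h\cdot\nabla g-g\cdot\nabla h),\qquad b(f,f,h)=-(f,f\cdot\nabla h).
\end{equation}

\begin{lem}\label{l:tri}
If $\sigma_1+\sigma_2+\sigma_3=\frac32$, all $\sigma_i<\frac32$, and $\sigma_1>-\frac12$, then
\begin{equation}\label{tri}
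|b(f,g,h)|\le c|f|_{1+\sigma_1}|g|_{\sigma_2}|h|_{\sigma_3}.
\end{equation}
Furthermore,
\begin{align}
|b(f,g,h)|&\le c|f|_{1+\sigma}|g|_{-\sigma}|h|_1^{1/2}|h|_2^{1/2},&&0\le\sigma<\tfrac32,\label{tri2}\\
|B(f,g)|_\sigma&\le c|f|_2^{1/2}|f|_3^{1/2}|g|_\sigma,&&|\sigma|<\tfrac32.\label{tri3}
\end{align}
\end{lem}

\pf Any two of the $\sigma_i$ have positive sum, so at most one is negative. If none is, (\ref{tri}) follows from the H\"older and Sobolev inequalities. If $\sigma_3<0$, then (\ref{prod}) and Lemma \ref{l:scale} bound $B(f,g)$ in $V^{-\sigma_3}$. The case $\sigma_2<0$ follows by antisymmetry. If $\sigma_1<0$, apply (\ref{dual}) to $(\nabla\times f,g\times h)$ and then use (\ref{prod}). The last two estimates follow from (\ref{mult}), Lemma \ref{l:scale} and antisymmetry.\eop

For a time interval $\cI\subset[0,T]$ with left endpoint $t_0$, let
\[X^r(\cI)=C_b(\cI;V^r)\cap L^2(\cI;V^{r+1}),\qquad Y^r(\cI)=L^2(\cI;V^{r-1}).\]
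We take $T<\infty$, except that $T=\infty$ is allowed when $\lambda_1>0$. The energy estimate for $L$ reads
\begin{equation}\label{lin}
\|y\|_{X^r}\le c\big(|y(t_0)|_r+\|y'+Ly\|_{Y^r}\big),
\end{equation}
with $c$ independent of $\cI$. We write $\cG F$ for the solution of $y'+Ly=F$, $y(0)=0$.

For $0<\theta\le1$ let $\|f\|_{p,\theta}$ be the norm of $L^{2/\theta}(\cI;V^{p+\theta})$, and set
\[\|f\|_{Z^p}=\|f\|_{p,\theta_0}+\|f\|_{p,1}.\]
Here $\theta_0>0$ is a fixed number, small in terms of the finitely many indices that occur in a given proof. By interpolation, for $\theta_0\le\theta\le1$,
\begin{equation}\label{Z}
\|f\|_{p,\theta}\le\|f\|_{Z^p}\le c\|f\|_{p,1}^{\theta_0}\|f\|_{X^p}^{1-\theta_0}.
\end{equation}
In particular, the $Z^p$ norm of a fixed element of $X^p$ is small on short intervals.

\begin{lem}\label{l:bi}
Let $0\le r<\frac52$, $0\le p<\frac52$, and $q=r+\frac12-p<\frac32$. Then
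\begin{equation}\label{bi}
\|B(f,T_\alpha g)\|_{Y^r}\le c\|f\|_{Z^p}\|g\|_{Z^q}.
\end{equation}
Suppose also that $\nu=p-\frac r2-\frac14\in[0,1]$, and that $J=0$ or $p<\frac32$. Then
\begin{equation}\label{bi2}
\|B(f,(I-T_\alpha)g)\|_{Y^r}\le c\alpha^\nu\|f\|_{Z^p}\|g\|_{Z^p},
\end{equation}
and for fixed $f,g\in Z^p$ the left side tends to $0$ with $\alpha$.
\end{lem}

\pf Take $\theta$ slightly below $\min\{1,\frac52-p\}$, and set
\[\sigma_1=p+\theta-1,\qquad\sigma_2=q+1-\theta,\qquad\sigma_3=1-r.\]
Then $\sigma_1$ is slightly below $\min\{p,\frac32\}$, and $\sigma_2$ is slightly above $\max\{q,r-1\}$. So (\ref{tri}) applies and $|\sigma_2|<\frac32$. H\"older's inequality in time gives
\[\|B(f,g)\|_{Y^r}\le c\|f\|_{p,\theta}\|g\|_{q,1-\theta}.\]
Since $T_\alpha$ is uniformly bounded on $V^{\sigma_2}$, (\ref{bi}) follows.

Next, $q=p-2\nu$, so (\ref{res}) gives $\|(I-T_\alpha)g\|_{q,1-\theta}\le c\alpha^\nu\|g\|_{p,1-\theta}$. When $J\ne0$ this step needs $p+1-\theta<\frac32$, which holds for $\theta$ close to $1$ because $p<\frac32$. The last claim follows by dominated convergence.\eop

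The estimate (\ref{bi2}) is the source of the exponent $\rho$. From now on let
\[s_r=\max\{\tfrac12,\ \tfrac r2+\tfrac14\}.\]

\begin{lem}\label{l:lin}
Let $0\le r<\frac52$, $f\in X^{s_r}(\cI)$, $g\in X^{1/2}(\cI)$, and $\mathcal Ny=B(y,T_\alpha g)+B(f,T_\alpha y)$. Then
\begin{equation}\label{N}
\|\mathcal Ny\|_{Y^r}\le c\big(\|g\|_{Z^{1/2}}+\|f\|_{Z^{s_r}}\big)\|y\|_{X^r}.
\end{equation}
For $y_0\in V^r$ and $F\in Y^r$, the problem $y'+Ly+\mathcal Ny=F$, $y(t_0)=y_0$, has a unique solution in $X^0$. This solution belongs to $X^r$ and satisfies
\[\|y\|_{X^r}\le c\big(|y_0|_r+\|F\|_{Y^r}\big),\]
where $c$ depends on $f,g$ only through a bound $M$ for their norms.
\end{lem}

\pf For the first term of $\mathcal N$, use (\ref{bi}) with $(p,q)=(r,\frac12)$. For the second, use $(p,q)=(\frac12,r)$ if $r\le\frac12$, and $p=q=s_r\le r$ otherwise. This proves (\ref{N}).

By (\ref{Z}), $\cI$ splits into a number of intervals, bounded in terms of $M$, on each of which the factor in (\ref{N}) is small. On each of them (\ref{lin}) and a Neumann series give a unique solution in $X^r$. The same argument with $r=0$ gives uniqueness in $X^0$.\eop

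\begin{lem}\label{l:loc}
Let $\frac12\le s<\frac52$ and $\cI=[0,t_*]$ with $t_*\le1$. There is $\varepsilon_0>0$, independent of $t_*$, with the following property. If $v_0\in V^s$ and $\varepsilon:=\|e^{-tL}v_0\|_{Z^s(\cI)}<\varepsilon_0$, then for all $0\le\alpha\le\frac12$ the problem (\ref{eq}) has a solution $v^\alpha\in X^s(\cI)$ with $\|v^\alpha\|_{Z^s}\le2\varepsilon$. It depends continuously on $v_0$.
\end{lem}

\pf By (\ref{lin}) and (\ref{bi}), $\|\cG B(f,T_\alpha g)\|_{X^s}\le c\|f\|_{Z^s}\|g\|_{Z^s}$. So $v\mapsto e^{-tL}v_0-\cG B(v,T_\alpha v)$ is a contraction of the ball of radius $2\varepsilon$ in $Z^s$, with values in $X^s$.\eop

A solution of (\ref{eq}) in $X^{1/2}(0,T)$ is called a \emph{strong solution}. By Lemma \ref{l:loc} it exists locally for every $v_0\in V^{1/2}$. It is unique by Lemma \ref{l:lin}, applied to the difference of two solutions.

\section{Well-Posedness for Different Boundary Conditions}

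When $J=0$, global existence follows by testing (\ref{eq}) with the filter $u$ \cite{XX}. When $J\ne0$ this produces the trace of $v$, which the energy does not control. We test instead with $z=R_\alpha v$. Put
\[E=(v,z)=\|z\|^2+\alpha a(z,z),\qquad Q=a(v,z)=a(z,z)+\alpha\|Lz\|^2.\]

\begin{thm}\label{t:wp}
There are constants $c_0,c_1>0$, depending only on $\Omega,K,\tilde K$, such that the following holds for $v_0\in H$ and $0<\alpha\le\frac12$. If $T<\infty$ and $\alpha^{1/4}\|v_0\|(1+T)\le c_0$, then (\ref{eq}) has a unique solution in $X^0(0,T)$. With $\varepsilon=2c_1\alpha^{1/4}\|v_0\|\le\frac12$, it satisfies
\begin{equation}\label{en}
E(t)+2(1-\varepsilon)\int_0^tQ\le e^{2\varepsilon t}\|v_0\|^2,\qquad0\le t\le T.
\end{equation}
If $\lambda_1>0$ and $\alpha^{1/4}\|v_0\|\le c_0$, the solution is global in time.
\end{thm}

\pf By (\ref{ibp}),
\[|B(f,T_\alpha g)|_{-1}\le c\|f\|\,\|T_\alpha g\|_2\le c_\alpha\|f\|\,\|g\|.\]
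So (\ref{lin}) and the contraction principle give a unique local solution in $X^0$, which continues as long as $\|v\|$ stays bounded.

Let $g=u-z=D_\alpha v$. Since $b(v,z,z)=0$ and $v=z+\alpha Lz$, testing with $z$ gives
\[\tfrac12E'+Q=-b(z,g,z)-\alpha b(Lz,g,z).\]
By (\ref{trace}), $|z|_\partial\le c\alpha^{-1/4}E^{1/2}$. Hence (\ref{Dest}) with $r=1,\frac32,2$ yields
\begin{equation}\label{g}
\|g\|\le c\alpha^{1/2}E^{1/2},\qquad\|g\|_{1/2}\le c\alpha^{1/4}E^{1/2},\qquad\|g\|_1\le cE^{1/2}.
\end{equation}
Also $\|z\|_1^2+\alpha\|z\|_2^2\le c(E+Q)$. Therefore
\[|b(z,g,z)|\le c\|z\|_1^2\|g\|_{1/2}\le c\alpha^{1/4}E^{1/2}(E+Q),\]
and by (\ref{ibp}),
\begin{align*}
\alpha|b(Lz,g,z)|&\le c\alpha\|Lz\|\big(\|z\|_{L^\infty}+\|\nabla z\|_{L^3}\big)\|g\|_1\\
&\le c\alpha\|z\|_2^{3/2}\|z\|_1^{1/2}E^{1/2}\le c\alpha^{1/4}E^{1/2}(E+Q).
\end{align*}
We conclude that
\[\tfrac12E'+Q\le c_1\alpha^{1/4}E^{1/2}(E+Q).\]
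Now $E(0)\le\|v_0\|^2$, and as long as $E\le4\|v_0\|^2$ we have $E'+2(1-\varepsilon)Q\le2\varepsilon E$. If $\varepsilon(1+T)\le\frac12$, a continuity argument gives (\ref{en}) on the part of $[0,T]$ where the solution exists. If $\lambda_1>0$, then $Q\ge\lambda_1E$. In this case, for small $\varepsilon$ we get $E'+Q\le0$ at all times of existence.

In both cases $\|v\|^2\le2E+2\alpha Q$ is integrable on bounded parts of the interval of existence. Testing (\ref{eq}) with $v$, and using $|b(v,u,v)|\le c_\alpha\|v\|_1\|v\|^2$, we obtain
\[\frac{d}{dt}\|v\|^2\le c_\alpha(1+\|v\|^2)\|v\|^2.\]
By Gronwall's inequality $\|v\|$ stays bounded, so the solution continues.\eop

\section{Vanishing $\alpha$ Limit and the Convergence Rates}

\subsection{Weak convergence}

\begin{thm}\label{t:weak}
Let $v_0\in H$, $T<\infty$, and let $J$ be arbitrary. Along a subsequence of any sequence $\alpha\to0$, both $v^\alpha$ and $u^\alpha$ converge strongly in $L^2(0,T;H)$ to a field $v^0\in L^\infty(0,T;H)\cap L^2(0,T;V)$. It is a weak solution of the NS with the condition (\ref{e3}) and datum $v_0$, and
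\[\|v^0(t)\|^2+2\int_0^ta(v^0,v^0)\le\|v_0\|^2\quad\text{for a.e. }t.\]
\end{thm}

\pf By (\ref{en}) and (\ref{g}), $z^\alpha$ and $u^\alpha$ are bounded in $L^\infty H\cap L^2V$. Moreover $v^\alpha-z^\alpha=\alpha Lz^\alpha$ and $u^\alpha-z^\alpha$ are $O(\alpha^{1/2})$ in $L^2H$. By (\ref{ibp}), $|b(v,u,h)|\le c\|v\|\,\|u\|_1|h|_2$. So $(v^\alpha)'$ and $(z^\alpha)'=R_\alpha(v^\alpha)'$ are bounded in $L^1V^{-2}$.

By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence of $z^\alpha$ converges in $L^2H$ to some $v^0$. Then $v^\alpha,u^\alpha\to v^0$ in $L^2H$, and $z^\alpha,u^\alpha\to v^0$ weakly in $L^2V$. For a test function $h\in C^1_c([0,T);V^2)$, the nonlinear term $(v^\alpha,h\cdot\nabla u^\alpha-u^\alpha\cdot\nabla h)$ pairs a strongly and a weakly convergent sequence in $L^2L^2$. So we may pass to the limit in (\ref{eq}). The energy inequality follows from (\ref{en}) by lower semicontinuity.\eop

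\subsection{Strong convergence}

In the rest of this section, $v^0$ is a strong solution of the NS on $[0,T]$, and $T_1=\min\{1,T/2\}$. Constants may depend on $v^0$. The error $w=v^\alpha-v^0$ satisfies $w(0)=0$ and
\begin{equation}\label{w}
w'+Lw+B(w,T_\alpha v^\alpha)+B(v^0,T_\alpha w)=F_\alpha:=B(v^0,(I-T_\alpha)v^0).
\end{equation}

\begin{thm}\label{t:strong}
There is $\alpha_0>0$ such that for $\alpha\le\alpha_0$ the strong solution $v^\alpha$ exists on $[0,T]$, and $v^\alpha\to v^0$ in $X^{1/2}(0,T)$. If $v_0\in V^s$ and $\frac12\le s\le\sigma<\frac52$, then for $0\le\alpha\le\alpha_0$,
\begin{equation}\label{sm}
\|v^\alpha\|_{X^s(0,T)}\le c,\qquad\|v^\alpha\|_{X^\sigma(t,T)}\le ct^{-(\sigma-s)/2},\quad0<t\le T_1.
\end{equation}
\end{thm}

\pf Write (\ref{w}) as $w'+Lw+\mathcal Nw=F_\alpha-B(w,T_\alpha w)$, with $f=g=v^0$ in Lemma \ref{l:lin}. By Lemma \ref{l:bi}, $F_\alpha\to0$ in $Y^{1/2}$ and $\|B(w_1,T_\alpha w_2)\|_{Y^{1/2}}\le c\|w_1\|_{X^{1/2}}\|w_2\|_{X^{1/2}}$. So for small $\alpha$ the contraction principle gives a solution with $\|w\|_{X^{1/2}}\le c\|F_\alpha\|_{Y^{1/2}}$.

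Next, $v^\alpha$ itself solves the linear problem of Lemma \ref{l:lin} with $f=0$, $g=v^\alpha$ and $F=0$. Hence
\begin{equation}\label{pers}
\|v^\alpha\|_{X^\sigma(t,T)}\le c|v^\alpha(t)|_\sigma,\qquad0\le\sigma<\tfrac52,
\end{equation}
whenever the right side is finite. This gives the first bound in (\ref{sm}).

For any $y\in X^p(t/2,T)$ and $0<\theta\le1$, the finiteness of $\|y\|_{p,\theta}$ provides a time $t'\in(t/2,t)$ with
\begin{equation}\label{pick}
|y(t')|_{p+\theta}\le ct^{-\theta/2}\|y\|_{X^p(t/2,T)}.
\end{equation}
Using (\ref{pick}) and (\ref{pers}) at most twice gives the second bound.\eop

\subsection{Estimates on convergence rates}

\begin{thm}\label{t:main}
Let $0\le r<\frac52$, $s\ge s_r$, and $\rho=\min\{1,s-\frac r2-\frac14\}$. Let $v^0$ be a strong solution of the NS on $[0,T]$ with datum $v_0\in V^s$. Then the following estimates hold for all small $\alpha>0$.
\begin{enumerate}
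\item[(i)] If $J=0$, or $s<\frac32$, or $r<\frac12$, then
\[\|v^\alpha-v^0\|_{X^r(0,T)}\le c\alpha^\rho.\]
\item[(ii)] If $J=0$ or $r<\frac12$, then
\[\|v^\alpha-v^0\|_{X^r(t,T)}\le c\alpha(t+\alpha)^{\rho-1},\qquad0\le t\le T_1.\]
\item[(iii)] If $J\ne0$, $s\ge\frac32$ and $r\ge\frac12$, then, with $\delta_r$ as in (\ref{delta}),
\[\|v^\alpha-v^0\|_{X^r(0,T)}\le c\delta_r(\alpha).\]
\end{enumerate}
\end{thm}

The main step towards (ii) is the following estimate for rough data.

\begin{prop}\label{p:rough}
Let $\frac12\le s<\frac54$, $v_0\in V^s$, and let $J$ be arbitrary. There is $t_1>0$ such that $\|w(t)\|\le c\alpha t^{s-5/4}$ for $0<t\le t_1$ and all small $\alpha$.
\end{prop}

\pf We use another form of (\ref{w}), in which the terms containing $w$ have divergence form:
\[w'+Lw=-\big[B(v^\alpha,v^\alpha)-B(v^0,v^0)\big]+B(v^\alpha,(I-T_\alpha)v^\alpha).\]
Let $m=|v^\alpha|_{3/4}+|v^0|_{3/4}$. By the second identity in (\ref{ibp}) and $H^{3/4}\subset L^4$,
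\[|B(v^\alpha,v^\alpha)-B(v^0,v^0)|_{-7/4}\le cm\|w\|.\]
Split $I-T_\alpha=(I-R_\alpha)-D_\alpha$. By (\ref{res}) and (\ref{Dest}),
\[|(I-R_\alpha)v^\alpha|_{-1/2}\le\alpha|v^\alpha|_{3/2},\qquad|D_\alpha v^\alpha|_{-3/4}\le c\alpha|v^\alpha|_{3/4}.\]
So (\ref{tri2}), with $\sigma=\frac12$ and $\sigma=\frac34$, gives
\[|b(v^\alpha,(I-T_\alpha)v^\alpha,h)|\le c\alpha k\,|h|_1^{1/2}|h|_2^{1/2},\qquad k=|v^\alpha|_{3/2}^2+|v^\alpha|_{7/4}|v^\alpha|_{3/4}.\]
Since $|e^{-tL}h|_\sigma\le ct^{-\sigma/2}\|h\|$ for $\sigma\ge0$ and $t\le1$, Duhamel's formula and duality yield
\begin{equation}\label{volt}
\|w(t)\|\le c\int_0^t(t-t')^{-7/8}m\|w\|\,dt'+c\alpha\int_0^t(t-t')^{-3/4}k\,dt'.
\end{equation}

By (\ref{sm}) and $|v^\alpha|_{3/4}\le|v^\alpha|_{5/4}$, we have $k(t)\le ct^{s-3/2}$. If $s>\frac12$, the last integral in (\ref{volt}) is therefore at most $ct^{s-5/4}$. If $s=\frac12$, we use this bound for $k$ only on $(t/2,t)$. On $(0,t/2)$ we use $\int_0^{T_1}k\le c$, which holds because $v^\alpha$ is bounded in $L^2V^{3/2}$ and $|v^\alpha|_{7/4}|v^\alpha|_{3/4}\le ct^{-3/4}$. The result is again $ct^{s-5/4}$.

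By (\ref{pers}), $m(t)\le cm(t')$ for $t'<t$. Hence $t^{1/8}m(t)\le c\|m\|_{L^8(0,t)}$. Since $v^\alpha\to v^0$ in $X^{1/2}\subset L^8V^{3/4}$, for any $\varepsilon>0$ we have $m(t)\le\varepsilon t^{-1/8}$ on $(0,t_1]$, provided $t_1$ and $\alpha$ are small. Let $W=\sup_{t\le t_1}t^{5/4-s}\|w(t)\|$, which is finite. As $s-\frac{11}8>-1$, (\ref{volt}) gives $W\le c\varepsilon W+c\alpha$. Taking $\varepsilon$ small proves the proposition.\eop

\noindent\textbf{Proof of Theorem \ref{t:main}:} In (i) and (ii) we may lower $s$ so that $s\le\frac r2+\frac54$. Then $\rho=s-\frac r2-\frac14$, and either $J=0$ or $s<\frac32$. In (iii) we may take $s=\frac32$. In all cases $v^0\in X^{s_r}$ by (\ref{sm}). So Lemma \ref{l:lin} applies to (\ref{w}) and gives
\begin{equation}\label{star}
\|w\|_{X^{r'}(t,T)}\le c\big(|w(t)|_{r'}+\|F_\alpha\|_{Y^{r'}(t,T)}\big),\qquad0\le r'\le r.
\end{equation}

(i) By (\ref{bi2}) with $p=s$, we have $\|F_\alpha\|_{Y^r(0,T)}\le c\alpha^\rho$. Apply (\ref{star}) with $t=0$.

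(ii) Let $r_0=\max\{0,2s-\frac52\}\le r$. For $r_0\le r'\le r$, use (\ref{bi2}) with $p=\frac{r'}2+\frac54\ge s$, and then (\ref{sm}). This gives
\begin{equation}\label{Ft}
\|F_\alpha\|_{Y^{r'}(t,T)}\le c\alpha\|v^0\|_{X^p(t,T)}^2\le c\alpha t^{s-r'/2-5/4}.
\end{equation}
We claim that for the same $r'$,
\begin{equation}\label{claim}
\|w\|_{X^{r'}(t,T)}\le c\alpha t^{s-r'/2-5/4},\qquad0<t\le T_1.
\end{equation}
First let $r'=r_0$. If $s\ge\frac54$, then (\ref{claim}) is contained in (i). If $s<\frac54$, it follows from Proposition \ref{p:rough}, (\ref{star}) and (\ref{Ft}) for $t\le t_1$, and then for $t>t_1$ by monotonicity.

Suppose now that (\ref{claim}) holds for $r'$, and let $0<\theta\le1$ with $r'+\theta\le r$. Choose $t'$ by (\ref{pick}) with $y=w$ and $p=r'$, and apply (\ref{star}) and (\ref{Ft}) on $(t',T)$. This gives (\ref{claim}) for $r'+\theta$. After at most three steps we reach $r'=r$. Thus (ii) holds for $t\ge\alpha$. For $t\le\alpha$ it follows from (i).

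(iii) Write $F_\alpha=B(v^0,(I-R_\alpha)v^0)-B(v^0,D_\alpha v^0)$. By (\ref{bi2}), applied to $R_\alpha$ with $p=\frac32$, the first term is $O(\alpha^{5/4-r/2})$ in $Y^r$. By (\ref{tri3}) and (\ref{Dest}),
\[\|B(v^0,D_\alpha v^0)\|_{Y^r}^2\le c\delta_r(\alpha)^2\int_0^T|v^0|_2|v^0|_3\,dt.\]
It remains to show that this integral is finite. On $(T_1,T)$ this follows from (\ref{sm}). On $(0,T_1)$ it is enough to bound
\[\int_0^{T_1}\big(t^{-1/2}|v^0|_2^2+t^{1/2}|v^0|_3^2\big)dt.\]
For the linear part $e^{-tL}v_0$, expansion in eigenfunctions bounds this by $c|v_0|_{3/2}^2$. The remainder $-\cG B(v^0,v^0)$ lies in $X^2$, by (\ref{bi}) with $p=q=\frac54$, so its contribution is finite too. Now (\ref{star}) gives (iii).\eop

We turn to the filter, and to Remark 6.6 of \cite{XX}.

\begin{cor}\label{c:u}
Let $J=0$ and $v_0\in V$. Then
\[\|u^\alpha-v^0-e^{-tL}(T_\alpha-I)v_0\|_{X^1(0,T)}\le c\alpha^{1/4}.\]
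Consequently, $\|u^\alpha-v^0\|_{X^1}=O(\alpha^{1/4})$ if and only if $|(I-T_\alpha)v_0|_1=O(\alpha^{1/4})$. This condition holds for $v_0\in V^{3/2}$, and it fails for all $v_0$ outside a meagre subset of $V$.
\end{cor}

\pf Let $y=v^0-e^{-tL}v_0$. By (\ref{bi}) with $p=q=1$, $y\in X^{3/2}$. The field to be estimated is $T_\alpha w+(T_\alpha-I)y$, so the bound follows from Theorem \ref{t:main}(i) and (\ref{res}). The equivalence holds because $\|e^{-tL}f\|_{X^1}$ is comparable to $|f|_1$. For $v_0\in V^{3/2}$ use (\ref{res}). Finally, $I-T_\alpha$ has norm $1$ on $V^1$ for every $\alpha>0$, so the last claim is the Banach--Steinhaus theorem.\eop

\section{Optimality of the Rates}

\subsection{Concentration in the interior}

Choose a divergence free field $G\in C_c^\infty(\mathbb R^3)$ which equals $\frac12(x_3^2,0,x_2^2)$ near the origin. For example, take the curl of a cut-off vector potential. Near the origin, $(\nabla\times G)\times(-\Delta G)=(-x_3,x_2,x_3)$. So the compactly supported field
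\[\Psi=\nabla\times\big((\nabla\times G)\times(-\Delta G)\big)\]
is not zero, and hence $\Delta^2\Psi\ne0$. With $\Phi=\nabla\times\Delta^4\Psi$ we get
\[\kappa:=\int\big((\nabla\times G)\times(-\Delta G)\big)\cdot\Phi=\|\Delta^2\Psi\|_{L^2}^2>0.\]
Fix $x_0\in\Omega$, and for small $\ell>0$ put
\[g_\ell=\ell^{s-3/2}G\Big(\frac{x-x_0}\ell\Big),\qquad h_\ell=\ell^{-r-3/2}\Phi\Big(\frac{x-x_0}\ell\Big).\]
On compactly supported divergence free fields, $L=-\Delta$. Also $\Phi$ is the bi-Laplacian of such a field. So scaling and interpolation give
\begin{equation}\label{gh}
|g_\ell|_\sigma\le c\ell^{s-\sigma}\quad(\sigma\ge0),\qquad|h_\ell|_\sigma\le c\ell^{-r-\sigma}\quad(\sigma\ge-4).
\end{equation}

\begin{prop}\label{p:low}
Let $s_r\le s\le\frac r2+\frac54$, and assume the hypothesis of Theorem \ref{t:main}(i). There are $\tau,\varepsilon_1,c_*>0$ with the following property. Let $v_*\in V^3$ and $0<\varepsilon\le\varepsilon_1$, and let $\ell$ be small in terms of $v_*$ and $\varepsilon$. Set $t_*=\tau\ell^2$. Then Lemma \ref{l:loc} applies on $[0,t_*]$ to the datum $v_0=v_*+\varepsilon g_\ell$, and
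\begin{equation}\label{low}
|v^\alpha(t_*)-v^0(t_*)|_r\ge c_*\varepsilon^2\alpha t_*^{\rho-1}
\end{equation}
for $\alpha=t_*$. Under the hypothesis of Theorem \ref{t:main}(ii), (\ref{low}) holds for all $0<\alpha\le t_*$.
\end{prop}

\pf Let $y=e^{-tL}g_\ell$, $\varphi=\cG B(y,(I-T_\alpha)y)$ and $\Lambda=\alpha t_*^{\rho-1}$.

\emph{Step 1: the quadratic term.} Let $0<\alpha\le t_*$. We have
\[(\varphi(t_*),h_\ell)=\int_0^{t_*}b\big(y,(I-T_\alpha)y,e^{-(t_*-t)L}h_\ell\big)dt.\]
For $t\le t_*$, the spectral theorem, (\ref{gh}) and (\ref{Dest}) give
\begin{gather*}
|y-g_\ell|_{9/4}\le c\tau\ell^{s-9/4},\qquad|e^{-tL}h_\ell-h_\ell|_1\le c\tau\ell^{-r-1},\\
|(I-R_\alpha)y-\alpha Lg_\ell|_{-3/4}\le\alpha(t+\alpha)|g_\ell|_{13/4}\le c\tau\alpha\ell^{s-5/4},\\
|D_\alpha y|_{-3/4}\le c\alpha|g_\ell|_{3/4}\le c\ell^{1/2}\alpha\ell^{s-5/4}.
\end{gather*}
By scaling, $b(g_\ell,\alpha Lg_\ell,h_\ell)=\kappa\alpha\ell^{2\rho-4}$. So (\ref{tri}) with the indices $(\frac54,-\frac34,1)$ shows that the integrand equals
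\[\alpha\ell^{2\rho-4}\big(\kappa+O(\tau+\ell^{1/2})\big).\]
Fix $\tau$ small; from now on constants may depend on it. Since $|h_\ell|_{-r}\le c$, for small $\ell$ we obtain
\begin{equation}\label{phi}
|\varphi(t_*)|_r\ge c_2\Lambda,\qquad c_2>0.
\end{equation}

\emph{Step 2: the remainder.} Take $\sigma=s$ for the first assertion, and $\sigma=\frac r2+\frac54$ for the second. In both cases (\ref{bi2}) applies with $p=\sigma$, and $\alpha^\nu\ell^{2(s-\sigma)}\le c\Lambda$. All norms below are taken on $[0,t_*]$.

For small $\ell$ we have $\|e^{-tL}v_*\|_{Z^\sigma}\le\varepsilon^2$. Moreover $\|y\|_{Z^s}\le c$ and $\|y\|_{Z^\sigma}\le c\ell^{s-\sigma}$. So for small $\varepsilon$, Lemma \ref{l:loc} applies and
\[\|v^\alpha\|_{Z^s}+\|v^0\|_{Z^s}\le c\varepsilon.\]
By Lemma \ref{l:lin}, $v^0\in X^\sigma$. By (\ref{bi}), $\|v^0-e^{-tL}v_0\|_{Z^\sigma}\le c\varepsilon\|v^0\|_{Z^\sigma}$. Hence
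\[\|v^0\|_{Z^\sigma}\le c\varepsilon\ell^{s-\sigma},\qquad\|v^0-\varepsilon y\|_{Z^\sigma}\le c\varepsilon^2\ell^{s-\sigma}.\]
Now (\ref{bi2}) gives
\[\|F_\alpha\|_{Y^r}\le c\varepsilon^2\Lambda,\qquad\|F_\alpha-\varepsilon^2B(y,(I-T_\alpha)y)\|_{Y^r}\le c\varepsilon^3\Lambda.\]
By Lemma \ref{l:lin}, $w\in X^r$. By (\ref{N}), the two bilinear terms on the left of (\ref{w}) are bounded in $Y^r$ by $c\varepsilon\|w\|_{X^r}$. Thus (\ref{lin}) gives first $\|w\|_{X^r}\le c\varepsilon^2\Lambda$, and then
\[\|w-\varepsilon^2\varphi\|_{X^r}\le c\varepsilon^3\Lambda.\]
Together with (\ref{phi}), this proves (\ref{low}) for small $\varepsilon$.\eop

\begin{thm}\label{t:opt}
The estimates (i) and (ii) of Theorem \ref{t:main} are optimal on every domain, in the following sense.
\begin{enumerate}
\item[(a)] In case (i), let $s\le\frac r2+\frac54$, and let $\eta(\alpha)>0$ tend to $0$ with $\alpha$. Then the data $v_0$ for which
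\[\sup_{0\le t\le T}|v^\alpha(t)-v^0(t)|_r=O(\eta(\alpha)\alpha^\rho)\]
for some $T>0$ form a meagre subset of $V^s$.
\item[(b)] In case (ii), let $s\le\frac r2+\frac54$ and $\delta>0$. There is $c>0$ such that for all small $\alpha>0$ and $t\ge0$, some $v_0\in C_c^\infty(\Omega)\cap H$ with $|v_0|_s\le\delta$ satisfies
\[|v^\alpha(t_*)-v^0(t_*)|_r\ge c\alpha(t+\alpha)^{\rho-1},\qquad t_*=t+\alpha.\]
\item[(c)] There are $v_0\in C_c^\infty(\Omega)\cap H$ and $t_*,c>0$ with $\|v^\alpha(t_*)-v^0(t_*)\|\ge c\alpha$ for all $\alpha\le t_*$. So the exponent $1$ cannot be exceeded for any $s$ and $r$.
\end{enumerate}
\end{thm}

\pf For (b), apply Proposition \ref{p:low} with $v_*=0$, a fixed small $\varepsilon$, and $\tau\ell^2=t+\alpha$. For (c), apply it with $v_*=0$, $r=0$, $s=\frac54$, and fixed $\varepsilon$ and $\ell$.

For (a), and integers $k\ge2$, let $\mathcal E_k$ be the set of $v_0\in V^s$ such that, for all $\alpha\le1/k$, the strong solutions $v^0$ and $v^\alpha$ exist on $[0,1/k]$ and satisfy $|w(t)|_r\le k\eta(\alpha)\alpha^\rho$ there. It suffices to show that $\mathcal E_k$ is nowhere dense.

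By (\ref{gh}), any nonempty open set in $V^s$ contains $v_*+\varepsilon g_\ell$ for some $v_*\in V^3$, some $\varepsilon\le\varepsilon_1$, and all small $\ell$. Take $\ell$ so small that $\alpha=t_*\le1/k$ and $k\eta(\alpha)<c_*\varepsilon^2$. Then (\ref{low}) gives
\[|w(t_*)|_r>k\eta(\alpha)\alpha^\rho.\]
By Lemma \ref{l:loc}, $w(t_*)\in H$ depends continuously on the datum, and $|\cdot|_r$ is lower semicontinuous on $H$. So this strict inequality persists in a neighborhood of the datum, and that neighborhood misses $\mathcal E_k$.\eop

\subsection{The boundary layer of the filter}

For $v_0\in V$, the normal trace of $\nabla\times v_0$ lies in $H^{-1/2}(\pO)$, and $Jv_0\in H^{1/2}(\pO)$. So $(n\cdot\nabla\times v_0)Jv_0$ is a distribution on $\pO$ which depends continuously on $v_0\in V$.

\begin{thm}\label{t:layer}
In case (iii) of Theorem \ref{t:main}, suppose that
\begin{equation}\label{nd}
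(n\cdot\nabla\times v_0)\,Jv_0\not\equiv0\quad\text{on }\pO.
\end{equation}
Then there is $c>0$ such that $\|v^\alpha-v^0\|_{X^r(0,T)}\ge c\delta_r(\alpha)$ for all small $\alpha$. The condition (\ref{nd}) holds on an open dense subset of $V^s$.
\end{thm}

\pf Write $v=v^0$ and $\omega=\nabla\times v$. By (\ref{nd}) and the continuity of $v$ in $V$, there are a smooth tangential field $\xi$ on $\pO$ and $\chi\in C_c^\infty(0,T_1)$ such that
\[\kappa_1:=\int\chi\int_{\pO}Jv\cdot(\xi\times\omega)\,dt=\int\chi\int_{\pO}(\omega\cdot n)\,Jv\cdot(\xi\times n)\,dt>0.\]
The two integrals agree because the tangential part of $\omega$ contributes only a normal vector to $\xi\times\omega$. By (\ref{sm}), $v\in X^2$ on the support of $\chi$.

Let $d$ be the distance to $\pO$, and let $\zeta$ be a smooth cut-off equal to $1$ near $0$. Extend $n\times\xi$ smoothly to $\overline\Omega$. For small $\mu>0$ put
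\[\psi_\mu=\nabla\times\big(d\,\zeta(d/\mu)\,n\times\xi\big).\]
Then $\psi_\mu\in V$, $\psi_\mu=\xi$ on $\pO$, and
\[\|\psi_\mu\|\le c\mu^{1/2},\qquad\|\psi_\mu\|_1\le c\mu^{-1/2}.\]
Let $k=P(\psi_\mu\times\omega)=\psi_\mu\times\omega-\nabla\pi$. By (\ref{mult}),
\[\|k\|+\|\nabla\pi\|\le c\mu^{1/2}|v|_3,\qquad\|k\|_1\le c\mu^{-1/2}|v|_3.\]
By (\ref{Did}),
\[b(v,D_\alpha v,\psi_\mu)=(D_\alpha v,k)=\alpha\int_{\pO}JT_\alpha v\cdot R_\alpha k.\]
From (\ref{trace}) and (\ref{res}) we get
\[|R_\alpha k|_\partial\le c|v|_3,\qquad|T_\alpha v-v|_\partial\le c\alpha^{1/4}|v|_1,\qquad|R_\alpha k-k|_\partial\le c\alpha^{1/4}\mu^{-1/2}|v|_3.\]
Since $Jv$ is tangential, integration by parts on $\pO$ gives $|\int_{\pO}Jv\cdot\nabla\pi|\le c|v|_2\|\nabla\pi\|$. Finally, (\ref{tri3}) and (\ref{res}) give $|b(v,(I-R_\alpha)v,\psi_\mu)|\le c\alpha|v|_3|v|_2\|\psi_\mu\|$. Collecting these estimates,
\[-\int\chi\,(F_\alpha,\psi_\mu)\,dt=\alpha\big(\kappa_1+O(\mu^{1/2}+\alpha^{1/4}\mu^{-1/2})\big).\]
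So there is a large constant $M$ such that
\begin{equation}\label{bl}
-\int\chi\,(F_\alpha,\psi_\mu)\,dt\ge\tfrac12\kappa_1\alpha\qquad\text{for }M\alpha^{1/2}\le\mu\le1/M.
\end{equation}
On the other hand, test (\ref{w}) with $\chi\psi$, where $\psi\in V$, integrate by parts in time, and use (\ref{N}). This gives
\begin{equation}\label{bl2}
\Big|\int\chi\,(F_\alpha,\psi)\,dt\Big|\le c\|w\|_{X^r}|\psi|_{1-r}.
\end{equation}

For $r=1$, take $\psi=\psi_\mu$ with $\mu=M\alpha^{1/2}$. Then (\ref{bl}) and (\ref{bl2}) give $\|w\|_{X^1}\ge c\alpha^{3/4}$.

For any other $r\in(\frac12,\frac52)$, choose $r'\in(\frac12,\frac52)$ and $\theta\in(0,1)$ with $1=\theta r+(1-\theta)r'$. Then
\[c\alpha^{3/4}\le\|w\|_{X^1}\le c\|w\|_{X^r}^\theta\|w\|_{X^{r'}}^{1-\theta}.\]
The upper bound of Theorem \ref{t:main}(iii) for $r'$ now gives $\|w\|_{X^r}\ge c\alpha^{5/4-r/2}$.

For $r=\frac12$, let $\mu_j=2^jM\alpha^{1/2}$ for $1\le j\le N$, where $N$ is the largest index with $\mu_N\le1/M$. Thus $N\ge c|\log\alpha|$. For $i\le j$, the inner product of $\psi_{\mu_i}$ and $\psi_{\mu_j}$ in $V^{1/2}$ is bounded in absolute value by
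\[\|\psi_{\mu_i}\|\,|\psi_{\mu_j}|_1\le c2^{-(j-i)/2}.\]
Hence $\psi=N^{-1}\sum_j\psi_{\mu_j}$ satisfies $|\psi|_{1/2}\le cN^{-1/2}$. It also satisfies (\ref{bl}), by averaging. So (\ref{bl2}) gives $\|w\|_{X^{1/2}}\ge c\alpha|\log\alpha|^{1/2}$.

It remains to prove the last claim. The left side of (\ref{nd}) is a continuous quadratic map on $V$. It is not identically zero. Indeed, $n\cdot\nabla\times\psi_\mu$ is the surface curl of $\xi$, and we can choose $\xi$ so that this curl and $J\xi$ are both nonzero at some point. Since $V^s$ is dense in $V$, the map is not identically zero on $V^s$ either. The zero set of a nonzero continuous quadratic map is closed and has empty interior.\eop

\section{Concluding Remarks}

\begin{rem}
The condition $\rho\ge0$ in Theorem \ref{t:main} is necessary. Let $\frac12\le s<\frac32$ and $r>r_1=2s-\frac12$. Suppose that $v^\alpha-v^0$ is bounded in $L^\infty V^r$. Interpolation with the estimate in $X^0$ then gives a positive power of $\alpha$ in $L^\infty V^{r_1}$. By Theorem \ref{t:opt}(a), with $\eta(\alpha)=1/|\log\alpha|$, this happens only for a meagre set of data.
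\end{rem}

\begin{rem}
The proofs for $J=0$ also apply to the periodic box, where all boundary terms are absent. In particular, (\ref{new}) with $r=0$ gives the order $\alpha$ in $L^1(0,T;L^2)$ for every strong solution with $H^{1/2}$ datum and finite $T$. This may be compared with the order $\alpha^{1/2}$ found in \cite{CGKTW} for small data in Besov-type spaces.
\end{rem}

\begin{rem}
Two matters are not settled here. For $J\ne0$, Theorem \ref{t:wp} covers every datum once $\alpha$ is small, which is what the limit $\alpha\to0$ requires. We do not know whether the solution is global when $\alpha^{1/4}\|v_0\|$ is large. Also, we have not treated $r\ge\frac52$, where membership of the nonlinear term in $V^{r-1}$ imposes compatibility conditions on the boundary.
\end{rem}

\end{document}
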